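\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sln}{\mathfrak{sl}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ee}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\ket}[1]{| #1 \rangle}
\DeclareMathOperator*{\res}{res}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Singular vectors in plane partition modules]
{Singular vectors in plane partition modules of quantum toroidal $\gl_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

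\begin{abstract}
Feigin, Jimbo, Miwa and Mukhin showed that certain modules of quantum toroidal $\gl_n$, spanned by plane partitions of width at most $n$, are irreducible over quantum affine $\gl_n$. We prove this by examining the leading term of a singular vector, with no character formula and no evaluation homomorphism. A short construction of the Macmahon modules is included.
\end{abstract}
\maketitle

\section{Introduction}
The quantum toroidal algebra $\E_n$ of \cite{GKV} is an affinization of $U_q\widehat{\sln}_n$ with parameters $q_1,q_2,q_3$ whose product is one. In \cite{FJMM}, Feigin, Jimbo, Miwa and Mukhin constructed the Macmahon modules of $\E_n$, which have bases of colored plane partitions. At level $q_1^{n/2}$ they singled out quotients $\G^{(k)}_{\mu,\nu}(u)$, spanned by plane partitions of width at most $n$. Their concluding theorem says that over the horizontal subalgebra $U^{hor}_q\widehat{\gl}_n$,
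\[
\G^{(k)}_{\mu,\nu}(u)\simeq\mathcal L_{-\la^{(k)}(\mu,\nu)},
\]
where the right hand side is an irreducible lowest weight module of Weyl type. We give a new proof of this theorem, together with a proof that the modules exist. Both hold for all $n\geq3$ and all multiplicatively independent $q_1,q_2$.

\medskip

The proof in \cite{FJMM} compares two characters. One comes from the theorem of Kashiwara and Tanisaki \cite{KT}, and the other from the enumeration in \cite{FFJMM}. A second approach uses Miki's evaluation homomorphism from $\E_n$ to a completion of $U_q\widehat{\gl}_n$, see \cite{M2}, \cite{FJM}. Combining it with the formulas of \cite{Ts}, Bershtein, Mukhin, Rybnikov and Trufanov \cite{BMRT} recently obtained bases for all dominant weights, a larger class than the one treated here.

Our argument uses none of these results. We order the plane partitions lexicographically and show that the leading term of a vector killed by all $F_{i,0}$ is periodic. This takes one $U_q\sln_2$ weight inequality and two telescoping sums. Periodic plane partitions are no more numerous than ordinary partitions, so the Heisenberg subalgebra already accounts for all such vectors, and irreducibility follows. Apart from textbook facts, we only quote Miki's automorphism \cite{M1}, which enters the definition of $U^{hor}_q\widehat{\gl}_n$.

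\medskip

Several ideas have earlier sources. Periodicity characterizes highest weight vertices in a number of affine type A crystals, see \cite{LTV}, \cite{Ti}, \cite{JL}, and our inequality is modeled on the signature rule. The new step is to prove it for actual vectors, at fixed $q$, in a non-integrable module. We do so by cutting out a finite piece of the module and giving it a new raising operator.

The Macmahon modules are obtained in \cite{FJMM} by two successive semi-infinite constructions. We write down the action directly, with coefficients fixed by a lexicographic order of boxes. This device is due to Jimbo and Mukhin \cite{JM} for $n=2$; for $n\geq 3$ see Freitas and Mukhin \cite{FM}. The description of poles in Lemma \ref{poles} is known, see \cite{LY}, \cite{GL}. We derive it from the standard computation of the Hilbert series of a monomial ideal \cite[Chapter 1]{MS}. The rational identity behind the Serre relations is familiar from vertex representations \cite{J}.

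\medskip

Section \ref{alg} fixes the notation. The Macmahon modules are constructed in Section \ref{mac}, and the isomorphism is proved in Section \ref{structure}.

\section{Quantum toroidal $\gl_n$}\label{alg}
\subsection{Algebra $\E_n$}
Let $n\geq3$ and $\hat I=\Z/n\Z$. Let $(a_{ij})_{i,j\in\hat I}$ be the Cartan matrix of type $A^{(1)}_{n-1}$. Put $m_{i\pm1,i}=\pm1$, and $m_{ij}=0$ in all other cases. For $q,d\in\C^\times$ set
\[
q_1=d/q,\qquad q_2=q^2,\qquad q_3=1/(dq).
\]
We assume that $q_1^aq_2^b\neq1$ for $(a,b)\in\Z^2\setminus\{(0,0)\}$. In particular $d\notin q_1^\Z q_2^\Z$. Fix $\log q$, write $q_1=q^t$, and choose the square roots
\[
q_1^{1/2}=q^{t/2},\qquad q_2^{1/2}=q,\qquad q_3^{1/2}=q^{-1-t/2}.
\]

Set $g_{ij}=1$ if $a_{ij}=0$, and otherwise
\[
g_{ij}(z,w)=\frac{d^{m_{ij}}q^{a_{ij}}z-w}{d^{m_{ij}}z-q^{a_{ij}}w}.
\]
Then $g_{ij}(z,w)g_{ji}(w,z)=1$, and explicitly
\begin{equation}\label{g}
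g_{jj}=q^2\frac{z-q_2^{-1}w}{z-q_2w},\quad
g_{j+1,j}=q^{-1}\frac{z-q_1^{-1}w}{z-q_3w},\quad
g_{j-1,j}=q^{-1}\frac{z-q_3^{-1}w}{z-q_1w}.
\end{equation}

The algebra $\E_n$ is generated by the coefficients of the currents
\begin{gather*}
E_i(z)=\sum_{r\in\Z}E_{i,r}z^{-r},\qquad F_i(z)=\sum_{r\in\Z}F_{i,r}z^{-r},\\
K_i^\pm(z)=K_i^{\pm1}\exp\Bigl(\pm(q-q^{-1})\sum_{r>0}H_{i,\pm r}z^{\mp r}\Bigr),
\end{gather*}
where $i\in\hat I$. The currents $K_i^\pm(z)$ all commute, and
\begin{gather}
\begin{aligned}
K_i^\pm(z)E_j(w)&=g_{ij}(z,w)E_j(w)K_i^\pm(z),\\
F_j(w)K_i^\pm(z)&=g_{ij}(z,w)K_i^\pm(z)F_j(w),
\end{aligned}\label{KE}\\
[E_i(z),F_j(w)]=\frac{\delta_{ij}}{q-q^{-1}}\,\delta(w/z)\bigl(K_i^+(z)-K_i^-(z)\bigr),\label{EF}\\
E_i(z)E_j(w)=g_{ij}(z,w)E_j(w)E_i(z),\label{EE}\\
\bigl[E_i(z_1),[E_i(z_2),E_{i\pm1}(w)]_q\bigr]_{q^{-1}}+(z_1\leftrightarrow z_2)=0.\label{Serre}
\end{gather}
The $F_i(z)$ satisfy \eqref{EE} and \eqref{Serre} with all products reversed. Here $\delta(z)=\sum_{r\in\Z}z^r$ and $[A,B]_p=AB-pBA$, and relations involving $g_{ij}$ are read with the denominator cleared. The element $\kappa=\prod_iK_i$ is central.

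The algebra is $\Z^n$-graded, with $E_i(z)$ and $F_i(z)$ of degree plus and minus the $i$-th unit vector. The sum of the coordinates is the \emph{principal degree}. A module has \emph{level} $K$ if $\kappa$ acts by $K^{-1}$. It is \emph{tame} if the $K_i^\pm(z)$ are diagonalizable with simple joint spectrum. A graded module is \emph{quasi-finite} if its graded components are finite-dimensional. A \emph{lowest weight module} is generated by a common eigenvector of the $K^\pm_i(z)$ which is killed by all $F_i(z)$. The eigenvalues form the lowest weight, and determine the module if it is irreducible.

\subsection{Horizontal $U_q\widehat{\gl}_n$}\label{hor}
The subalgebra $U_q^{hor}\widehat{\gl}_n$ is generated by $E_{i,0}$, $F_{i,0}$, $K_i^{\pm1}$ and elements $Z_r$, $r\neq0$, with the following properties:
\begin{equation}\label{heis}
\begin{gathered}
Z_r\text{ has principal degree }nr\text{ and commutes with }E_{i,0},F_{i,0},K_i,\\
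[Z_r,Z_s]=\delta_{r+s,0}\,\eta_r(\kappa^r-\kappa^{-r}),\qquad \eta_r\in\C^\times.
\end{gathered}
\end{equation}
Nothing else about the $Z_r$ will be used, but we recall where they come from.

The algebra $\E_n$ is the quotient by $q^{c/2}=1$ of the full toroidal algebra $\E_n^c$. There, with $[r]=(q^r-q^{-r})/(q-q^{-1})$,
\[
[H_{i,r},H_{j,s}]=\delta_{r+s,0}B_{ij}(r)\frac{q^{rc}-q^{-rc}}{r(q-q^{-1})},\qquad B_{ij}(r)=[ra_{ij}]d^{-rm_{ij}}.
\]
Let $H_r=\sum_ic_{i,r}H_{i,r}\neq0$ be such that $\sum_ic_{i,r}B_{ij}(r)=0$ for $j\neq0$. It commutes with the vertical $U_q\widehat{\sln}_n$, generated by the currents with $i\neq0$. Miki \cite{M1} constructed an automorphism $\theta$ of $\E_n^c$ which maps this subalgebra onto the one generated by $E_{i,0},F_{i,0},K_i^{\pm1}$, $i\in\hat I$. It sends $q^c$ to $\kappa^{-1}$ and $H_{i,r}$ to an element of principal degree $nr$. By definition, $Z_r=\theta(H_r)$.

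The circulant matrix $B(r)$ has the non-zero eigenvalues $[r](q^r+q^{-r}-\zeta d^r-\zeta^{-1}d^{-r})$, $\zeta^n=1$. Its minor with $i,j\neq0$ is $[r]^{n-2}[nr]\neq0$. Hence $c_{0,-r}\sum_ic_{i,r}B_{i0}(r)\neq0$, which gives $\eta_r\neq0$.

Let $\al_i$ be the simple roots of $\widehat{\sln}_n$, let $\delta$ be their sum, and let $(\rho,\al_i)=1$ for all $i$. For a weight $\la$, let $\mathcal L_{-\la}$ be the irreducible $U_q^{hor}\widehat{\gl}_n$-module generated by a vector $v$ with
\[
F_{i,0}v=0,\qquad Z_{-r}v=0\quad(r>0),\qquad K_iv=q^{-(\la,\al_i)}v.
\]

\section{Macmahon modules}\label{mac}
\subsection{Plane partitions}
Order $\Z^3$ coordinatewise, and call the elements of $\B=\Z_{\geq1}^3$ \emph{boxes}. A \emph{plane partition} is a subset of $\B$ which, with each box, contains all smaller boxes. Fix partitions $\al,\beta,\ga$ and put
\[
\La_0=\{(x,y,l)\in\B\mid y\leq\al_l\ \text{ or }\ x\leq\beta_l\ \text{ or }\ y\leq\ga_x\}.
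\]
Let $\cP$ be the set of plane partitions $\La\supset\La_0$ with $\La\setminus\La_0$ finite. We write $\La\pm b$ for $\La$ with the box $b$ added or removed, and call $b$ \emph{addable} or \emph{removable} if the result lies in $\cP$. Since $\La_0$ has no maximal box, the removable boxes of $\La$ are its maximal ones.

Fix $k\in\hat I$ and $u\in\C^\times$. To $b=(x,y,l)\in\Z^3$ we attach the \emph{color} $k+x-y\in\hat I$ and the number
\[
\chi_b=uq_3^xq_1^yq_2^l.
\]
Let $\ee_1,\ee_2,\ee_3$ be the unit vectors, numbered so that $\chi_{b+\ee_s}=q_s\chi_b$. Let $\one$ be their sum, and call the cosets of $\Z\one$ \emph{diagonals}. By our assumption on $q_1,q_2$,
\begin{equation}\label{diag}
\chi_c=\chi_b\iff c-b\in\Z\one,\qquad
\chi_c=q_s\chi_b\iff c-b\in\ee_s+\Z\one.
\end{equation}
In both cases $b$ and $c$ are comparable. For $b,c$ of colors $i,j$ put $g(b,c)=g_{ij}(\chi_b,\chi_c)$. By \eqref{g} and \eqref{diag}, \emph{$g(b,c)$ is finite and non-zero when $b$ and $c$ are incomparable.}

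The partition $\ga$ is \emph{colorless} if $x-y$ takes every value modulo $n$ equally often on the set $\{(x,y)\mid 1\leq y\leq\ga_x\}$.

\subsection{Eigenvalues of the Cartan currents}
Let $Q_1,Q_2,Q_3$ be variables and $Q^{(x,y,l)}=Q_3^xQ_1^yQ_2^l$. For $\La\in\cP$ define
\[
P_\La=(1-Q_1)(1-Q_2)(1-Q_3)\sum_{b\in\B\setminus\La}Q^b.
\]
Summing over the three legs of $\La_0$ separately, we can write
\[
\sum_{b\in\La}Q^b=L_0+\sum_{s=1}^3\frac{L_s}{1-Q_s},\qquad L_2=Q_2\sum_{1\leq y\leq\ga_x}Q_3^xQ_1^y,
\]
with polynomials $L_0,\dots,L_3$. Hence $P_\La$ is the polynomial
\begin{equation}\label{legs}
P_\La=Q_1Q_2Q_3-L_0\prod_{s}(1-Q_s)-\sum_sL_s\prod_{s'\neq s}(1-Q_{s'}).
\end{equation}
From now on we regard it as an element of the domain $R=\Z[Q_1,Q_2,Q_3]/(Q_1Q_2Q_3-1)$. The monomials $\tau$ of $R$ correspond to diagonals, so each has a color. Let $P_\La[\tau]$ be the coefficient of $\tau$.

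\begin{lem}\label{poles}
A diagonal $\tau$ contains at most one box which is addable or removable for $\La$. If it contains one, then $P_\La[\tau]=1$. Otherwise $P_\La[\tau]\leq0$.
\end{lem}
\begin{proof}
The indicator function $\vartheta$ of $\B\setminus\La$ is non-decreasing on $\Z^3$ and takes both values on $\tau$. Let $b$ be the first point of $\tau$ with $\vartheta(b)=1$. On $\tau$, only $b$ can be addable and only $b-\one$ can be removable.

Before passing to $R$, the coefficient of $Q^c$ in $P_\La$ is
\[
\sum_{S\subset\{1,2,3\}}(-1)^{|S|}\vartheta\Bigl(c-\sum_{s\in S}\ee_s\Bigr).
\]
For $c\in\tau$ other than $b$, the eight values of $\vartheta$ are equal and the sum vanishes. For $c=b$, consider the graph with a vertex $s$ when $\vartheta(b-\ee_s)=1$ and an edge $\{s,s'\}$ when $\vartheta(b-\ee_s-\ee_{s'})=1$. We get
\[
P_\La[\tau]=1-\#\{\text{vertices}\}+\#\{\text{edges}\}.
\]
This is $1$ for the empty graph and for the triangle, and at most $0$ for any other graph on at most three vertices. The graph is empty exactly when $b$ is addable, and is the triangle exactly when $b-\one$ is removable.
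\end{proof}

\begin{lem}\label{colorless}
The partition $\ga$ is colorless if and only if, for each $i\in\hat I$, the sum of $P_\La[\tau]$ over all $\tau$ of color $i$ equals $\delta_{ik}$.
\end{lem}
\begin{proof}
The condition says that $P_\La=1$ at $(Q_1,Q_2,Q_3)=(\zeta^{-1},1,\zeta)$ whenever $\zeta^n=1$. By \eqref{legs} this value is $1-(1-\zeta)(1-\zeta^{-1})\sum_{1\leq y\leq\ga_x}\zeta^{x-y}$.
\end{proof}

Assume from now on that $\ga$ is colorless, and fix $K\in\C^\times$. Let $\sqrt\tau$ be the value of the monomial $\tau$ at $Q_s=q_s^{1/2}$. Put $\langle\xi\rangle=\xi^{-1}-\xi u/z$, so that $\langle\sqrt{Q^b}\rangle$ vanishes at $z=\chi_b$. Define
\begin{equation}\label{phi}
\phi_{i,\La}(z)=\langle K\rangle^{\delta_{ik}}\prod_{\tau\text{ of color }i}\langle\sqrt\tau\rangle^{-P_\La[\tau]}.
\end{equation}

\begin{prop}\label{eigen}
The functions \eqref{phi} have the following properties.
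\begin{enumerate}
\item[(i)] They are regular at $0$ and $\infty$, and $\phi_{i,\La}(0)\phi_{i,\La}(\infty)=1$.
\item[(ii)] If $b$ is addable of color $j$, then $\phi_{i,\La+b}(z)=g_{ij}(z,\chi_b)\phi_{i,\La}(z)$.
\item[(iii)] The poles of $\phi_{i,\La}$ are simple. They are the points $\chi_b$ with $b$ addable or removable of color $i$, except that for $i=k$ the point $K^2u$ is omitted.
\item[(iv)] $\prod_i\phi_{i,\La}(\infty)=K^{-1}$.
\item[(v)] The tuple $(\phi_{i,\La})_{i\in\hat I}$ determines $\La$.
\end{enumerate}
\end{prop}
\begin{proof}
Parts (i) and (iii) follow from Lemmas \ref{colorless} and \ref{poles}. For (ii), compare \eqref{g} with
\[
P_{\La+b}-P_\La=-Q^b\prod_s(1-Q_s)=Q^b\sum_s(Q_s-Q_s^{-1}).
\]
The homomorphism $(R,+)\to\C^\times$, $\tau\mapsto\sqrt\tau$, is trivial on $1$ and on multiples of $(1-Q_s)(1-Q_{s'})$. So (iv) follows from \eqref{legs}. Finally, the tuple determines $P_\La$, and hence $\sum_{b\in\La\setminus\La_0}Q^b$ because $R$ is a domain. This gives the number of boxes of $\La\setminus\La_0$ on each diagonal, and therefore $\La$.
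\end{proof}

\subsection{Matrix coefficients}
Let $X\subset\cP$ be closed under unions and intersections. An \emph{edge} of $X$ is a pair $(\La,b)$ with $b\notin\La$ and $\La,\La+b\in X$. If $(\La,b)$ and $(\La,c)$ are distinct edges, then $b$ and $c$ are incomparable. We call a function $a$ on the edges \emph{admissible} if for all such pairs
\begin{equation}\label{adm}
a(\La+c,b)\,a(\La,c)=g(b,c)\,a(\La+b,c)\,a(\La,b).
\end{equation}
This condition is symmetric in $b,c$. On the space with basis $\ket\La$, $\La\in X$, put
\[
E^a_i(z)\ket\La=\sum_ba(\La,b)\,\delta(\chi_b/z)\ket{\La+b},
\]
summing over the edges $(\La,b)$ with $b$ of color $i$. Let $F_i^a(z)$ be the transpose of $E_i^a(z)$. The sums are finite by Lemma \ref{poles}.

\begin{lem}\label{serre}
If $X=\cP$ and $a$ is admissible, then the $E_i^a(z)$ satisfy \eqref{EE} and \eqref{Serre}. Hence the $F_i^a(z)$ satisfy the reversed relations.
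\end{lem}
\begin{proof}
Put $\omega_{ij}(z,w)=(d^{m_{ij}}q^{a_{ij}}z-w)/(d^{m_{ij}}z-w)$, which is $1$ if $a_{ij}=0$. Then $g_{ij}(z,w)=\omega_{ij}(z,w)/\omega_{ji}(w,z)$. Define $\omega(b,c)$ in the same way as $g(b,c)$.

Take $\La\subset\La'$ in $\cP$ such that $D=\La'\setminus\La$ has $m\leq3$ boxes. With two comparable boxes, $D$ contains all boxes between them, so these two differ in one coordinate only. By \eqref{diag} and $d\notin q_1^\Z q_2^\Z$, for distinct $b,c\in D$ the number $\omega(b,c)$ is finite, and it vanishes exactly when $c=b+\ee_s$ for some $s$.

Call an ordering $\sigma=(b_1,\dots,b_m)$ of $D$ a \emph{path} if $b_m,\dots,b_1$ can be added to $\La$ in turn. Let $a_\sigma$ be the product of the values of $a$ along the path, and $a_\sigma=0$ if $\sigma$ is not a path. Let $\omega_\sigma=\prod_{r<s}\omega(b_r,b_s)$. By the above, $\omega_\sigma\neq0$ exactly for paths. Any two paths are linked by swaps of consecutive incomparable boxes, and by \eqref{adm} a swap multiplies $a_\sigma$ and $\omega_\sigma$ by the same factor. Thus $a_\sigma=C\omega_\sigma$ for all orderings, with $C$ independent of $\sigma$, and
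\[
\bra{\La'}E^a_{i_1}(z_1)\cdots E^a_{i_m}(z_m)\ket\La=C\sum_\sigma\omega_\sigma\prod_r\delta(\chi_{b_r}/z_r),
\]
where $\sigma$ runs over all orderings with colors $i_1,\dots,i_m$.

It is therefore enough to check the relations with each product of currents replaced by $\prod_{r<s}\omega_{i_ri_s}(z_r,z_s)$. For \eqref{EE} this is the formula for $g_{ij}$ above. For \eqref{Serre}, let $j=i\pm1$, $x_r=d^{m_{ij}}z_r$, $A_r=q^{-1}x_r-w$ and $B_r=x_r-q^{-1}w$. The double bracket becomes
\[
\frac{q^2x_1-x_2}{x_1-x_2}\cdot\frac{A_1A_2-(q+q^{-1})A_1B_2+B_1B_2}{(x_1-w)(x_2-w)}.
\]
The second numerator equals $(q^{-1}-q^{-3})w(q^2x_2-x_1)$, so the whole expression is antisymmetric in $x_1,x_2$.
\end{proof}

The next lemma will be used twice: to construct the modules, and to bound their singular vectors.

\begin{lem}\label{partner}
Let $J\subset\hat I$ contain the colors of all edges of $X$. For $i\in J$ and $\La\in X$, let $\psi_{i,\La}(z)$ be rational functions, regular at $0$ and $\infty$, such that
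\begin{enumerate}
\item[(a)] $\psi_{i,\La+b}(z)=g_{ij}(z,\chi_b)\psi_{i,\La}(z)$ for each edge $(\La,b)$ of color $j$;
\item[(b)] the poles of $\psi_{i,\La}$ are simple and lie among the $\chi_b$, where $b$ has color $i$ and $(\La,b)$ or $(\La-b,b)$ is an edge.
\end{enumerate}
Let $a$ be admissible and nowhere zero. For an edge of color $i$, define $\bar a$ by
\[
(q-q^{-1})\,a(\La,b)\,\bar a(\La,b)=\res_{z=\chi_b}\psi_{i,\La+b}(z)\frac{dz}z.
\]
Then $\bar a$ is admissible. Moreover $E_i^a(z)$ and $F_j^{\bar a}(w)$, $i,j\in J$, satisfy \eqref{EF}, where $K_i^+(z)$ and $K_i^-(z)$ act on $\ket\La$ by the expansions of $\psi_{i,\La}$ at $\infty$ and at $0$.
\end{lem}
\begin{proof}
Let $(\La,b)$ and $(\La,c)$ be distinct edges. Write $a_b=a(\La,b)$ and $a_b'=a(\La+c,b)$, and similarly for $c$ and for $\bar a$. By (a), $a_b'\bar a_b'=g(b,c)a_b\bar a_b$. By \eqref{adm}, $a_b'a_c=g(b,c)a_c'a_b$. Hence
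\begin{equation}\label{square}
\bar a_b'a_c'=\bar a_ba_c,\qquad\text{and by symmetry}\qquad \bar a_c'a_b'=\bar a_ca_b.
\end{equation}
Substituting \eqref{square} in \eqref{adm} for $\bar a$ reduces it to \eqref{adm} for $a$. Also, \eqref{square} says that the two ways from $\La+b$ to $\La+c$, through their union and through their intersection, have the same coefficient. So the commutator has no off-diagonal entries.

For $b$ of color $i$, let $r_b$ be the residue of $\psi_{i,\La}(z)dz/z$ at $\chi_b$. Since $g_{ii}(w,w)=-1$, adding $b$ changes the sign of this residue. Therefore the diagonal entry of the commutator at $\La$ is
\[
\frac{\delta_{ij}}{q-q^{-1}}\,\delta(w/z)\sum_br_b\,\delta(\chi_b/z),
\]
with $b$ as in (b). These $\chi_b$ are distinct by Lemma \ref{poles}. By partial fractions, the sum is the expansion of $\psi_{i,\La}$ at $\infty$ minus its expansion at $0$.
\end{proof}

\subsection{The general Macmahon module}
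Let $\succ$ be the lexicographic order on $\B$. For an edge $(\La,b)$ of $\cP$ put
\[
e(\La,b)=\prod_{c\in\La\setminus\La_0,\ c\succ b}g(b,c).
\]
Each $c$ here is incomparable with $b$: we cannot have $c<b$ as $c\succ b$, nor $c>b$ as $b\notin\La$. So $e$ is finite and nowhere zero. It is admissible, because for $c\succ b$ we have $e(\La+c,b)=g(b,c)e(\La,b)$ and $e(\La+b,c)=e(\La,c)$.

Let $f=\bar e$ be given by Lemma \ref{partner} with $X=\cP$ and $\psi=\phi$. On the space $\M^{(k)}_{\al,\beta,\ga}(u;K)$ with basis $\ket\La$, $\La\in\cP$, set
\[
E_i(z)=E_i^e(z),\qquad F_i(z)=F_i^f(z),
\]
and let $K_i^\pm(z)$ act by the expansions of $\phi_{i,\La}(z)$. Call a box $b\notin\La_0$ \emph{resonant} if it has color $k$ and $\chi_b=K^2u$.

\begin{thm}\label{macmahon}
Let $\ga$ be colorless. Then $\M^{(k)}_{\al,\beta,\ga}(u;K)$ is a tame, quasi-finite, $\Z^n$-graded $\E_n$-module of level $K$, with lowest weight vector $\ket{\La_0}$. It is irreducible if there are no resonant boxes, in particular if $K^2\notin q_1^\Z q_2^\Z$.

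Otherwise let $b_0<b_1<\cdots$ be the resonant boxes. Let $U_m$ be the span of the $\ket\La$ with $b_m\in\La$, and let $U_{-1}$ be the whole module. Then the $U_m$ are submodules, and each $U_{m-1}/U_m$ is an irreducible lowest weight module.
\end{thm}
\begin{proof}
Relations \eqref{KE} follow from Proposition \ref{eigen}(ii), and the others from Lemmas \ref{serre} and \ref{partner}. Proposition \ref{eigen} also gives the level and tameness. We grade $\ket\La$ by the colors of $\La\setminus\La_0$. The components are finite-dimensional because each $\La$ has finitely many addable boxes.

By tameness, every submodule is spanned by basis vectors. The function $e$ is nowhere zero, so $\ket{\La_0}$ generates the module. By Proposition \ref{eigen}(iii), $f(\La,b)=0$ exactly when $b$ is resonant. Hence the $U_m$ are submodules. The plane partitions labeling the basis of $U_{m-1}/U_m$ have a least element, and each is obtained from it by adding non-resonant boxes one at a time. This proves irreducibility. The same argument applies to the whole module if there are no resonant boxes.
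\end{proof}

\noindent{\it Remark.}\quad
The irreducible modules just obtained are those of \cite{FJMM}, because their lowest weights agree. Indeed, the layer $l=\mathrm{const}$ contributes
\[
(1-Q_2)\Bigl(\sum_{b\text{ concave}}Q^b-Q_2^{-1}\sum_{b\text{ convex}}Q^b\Bigr)
\]
to $P_\La$, where $b$ runs over the corners of the layer. This records the poles and zeros of the Cartan eigenvalues in a Fock module. The eigenvalues in \cite{FJMM} are the products of these over the layers, with the factor $\langle K\rangle$ inserted in color $k$. They are normalized by Proposition \ref{eigen}(i), which leaves signs that our square roots fix. Note that genericity of the level must be read as a condition on $K^2$: the vacuum module is reducible at $K=q$.

\section{Structure of $\G^{(k)}_{\mu,\nu}(u)$}\label{structure}
Let $\mu,\nu$ be partitions with $\mu_1,\nu_1<n$ and $\nu$ colorless, and denote their conjugates by $\mu',\nu'$. Take $(\al,\beta,\ga)=(\mu,\emptyset,\nu)$ and $K=q_1^{n/2}$. The first resonant box is $(1,n+1,1)$, and by definition
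\[
\G^{(k)}_{\mu,\nu}(u)=U_{-1}/U_0.
\]
Its basis is labeled by the set $\cP_n$ of those $\La\in\cP$ whose boxes all have $y\leq n$. On the edges of $\cP_n$, both $e$ and $f$ are admissible and nowhere zero. We grade the module by $|\La\setminus\La_0|$. In this section the letters $\al,\beta$ denote roots.

\subsection{The lowest weight}
The part of $\B\setminus\La_0$ with a given $y$ is a quadrant with corner $o_y=(\nu_y'+1,y,\mu_y'+1)$. Therefore
\begin{equation}\label{vacuum}
P_{\La_0}=(1-Q_1)\sum_{y=1}^nQ^{o_y}+Q_1^n.
\end{equation}
Choose an integer representative of $k$. The color of $o_y$ is represented by
\[
i_y=k+\nu_y'-y+1,\qquad i_1>i_2>\dots>i_n.
\]
By \eqref{vacuum}, the condition of Lemma \ref{colorless} says that $i_1,\dots,i_n$ and $i_1-1,\dots,i_n-1$ have the same residues, counted with multiplicity. Thus
\begin{equation}\label{perm}
\nu\text{ is colorless}\iff i_1,\dots,i_n\text{ are distinct modulo }n.
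\end{equation}

Write $\al_i=\epsilon_i-\epsilon_{i+1}$ for $i\in\Z$, where $\epsilon_{i+n}=\epsilon_i-\delta$. For $1\leq y<n$ put
\[
\beta_y=\al_{\nu'_{y+1}+k-y}+\dots+\al_{\nu'_y+k-y}=\epsilon_{i_{y+1}}-\epsilon_{i_y}.
\]
By \eqref{perm}, these roots together with $\delta$ form a basis of the root lattice. Define $\la=\la^{(k)}(\mu,\nu)$, modulo $\C\delta$, by
\begin{equation}\label{lambda}
(\la+\rho,\beta_y)=\mu_y'-\mu'_{y+1}+1,\qquad(\la+\rho,\delta)=\Bigl(\frac t2+1\Bigr)n.
\end{equation}

\begin{prop}\label{weight}
For all $i\in\hat I$ we have $K_i\ket{\La_0}=q^{-(\la,\al_i)}\ket{\La_0}$.
\end{prop}
\begin{proof}
Let $\xi_i=\sqrt{Q^{o_y}}$, where $o_y$ is the corner of color $i$ with $y\leq n$. The term $Q_1^n$ in \eqref{vacuum} cancels $\langle K\rangle$, so $\phi_{i,\La_0}=\langle q_1^{1/2}\xi_{i+1}\rangle/\langle\xi_i\rangle$. Hence $K_i$ acts on $\ket{\La_0}$ by $q_1^{-1/2}\xi_i/\xi_{i+1}$.

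It suffices to check the products of the $K_i$ corresponding to $\delta$ and to the $\beta_y$. The first acts by $q_1^{-n/2}=q^{-(\la,\delta)}$. For the others, let $A=\nu_y'-\nu'_{y+1}$ and $B=\mu_y'-\mu'_{y+1}$. Then $(\rho,\beta_y)=A+1$, and the product telescopes to
\[
q_1^{-(A+1)/2}\,\frac{\xi_{i_{y+1}}}{\xi_{i_y}}=q_1^{-(A+1)/2}\,q_3^{-A/2}q_1^{1/2}q^{-B}=q^{A-B}=q^{-(\la,\beta_y)}.\qedhere
\]
\end{proof}

\subsection{Singular vectors}
For $\La\in\cP_n$, let $H(x,y)$ be the number of boxes of $\La$ over $(x,y)$. Thus $H(x,n+1)=0$, and we put $H(x,0)=\infty$. A \emph{site} is a pair $(x,y)$ with $1\leq y\leq n$ and $x>\nu_y'$. Its color is $k+x-y$ and its \emph{depth} is $x-\nu_y'$. The heights at the sites are finite and determine $\La$.

By \eqref{perm}, there is exactly one site $(x,y)$ of each depth $r\geq1$ and each color $i$. Let
\[
h_r^i=H(x,y)-\mu_y'
\]
be the number of boxes of $\La\setminus\La_0$ over it. We order $\cP_n$ lexicographically by the sequences
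\[
(h_1^0,\dots,h_1^{n-1},\ h_2^0,\dots,h_2^{n-1},\ \dots).
\]
The \emph{leading term} of a non-zero vector is the largest $\La$ occurring in it. Call $\La$ \emph{periodic} if $h_r^i$ is independent of $i$ for every $r$.

\begin{prop}\label{leading}
Let $a$ be an admissible, nowhere zero function on the edges of $\cP_n$. If a homogeneous vector $v\neq0$ is killed by $F^a_{i,0}$ for all $i\in\hat I$, then its leading term is periodic.
\end{prop}
\begin{proof}
Suppose that the leading term $\La$ is not periodic. Let $r$ be the largest depth at which $h_r^i$ depends on $i$. The colors form a cycle, so we can choose $i$ with $h_r^i>h_r^{i-1}$. Let $\Sigma$ be the set of sites of color $i$ and depth at least $r$, and let $\Sigma'\subset\Sigma$ consist of those of depth greater than $r$.

\smallskip
{\it Step 1: a finite piece of the module.}
Let $X\subset\cP_n$ consist of the plane partitions obtained from $\La$ by changing heights on $\Sigma$, without increasing the height at the site of depth $r$. Adjacent sites have different colors. So the heights on $\Sigma$ vary independently, in intervals $[H_-,H_+]$, where
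\begin{align*}
H_-(x,y)&=\max\{H(x+1,y),H(x,y+1)\}&&\text{on }\Sigma,\\
H_+(x,y)&=\min\{H(x-1,y),H(x,y-1)\}&&\text{on }\Sigma',
\end{align*}
and $H_+=H$ at the site of depth $r$. All these intervals are finite, and almost all are single points. Thus $X$ is finite and closed under unions and intersections.

Let $\bar v\neq0$ be the projection of $v$ to the span of $X$, and let $\bar F$ be the operator $F^a_{i,0}$ formed for the set $X$. We claim that $\bar F\bar v=0$. Let $\La'\in X$, and let $b$ be a box of color $i$ with $\La'+b\in\cP_n\setminus X$. Either $b$ lies over a site of depth less than $r$, or it raises the site of depth $r$ above its height in $\La$. In both cases $\La'+b$ is lexicographically larger than $\La$, so it does not occur in $v$. Hence $\ket{\La'}$ has the same coefficient in $\bar F\bar v$ as in $F^a_{i,0}v=0$.

\smallskip
{\it Step 2: an action of $U_q\sln_2$.}
For $\La'\in X$ with heights $H'$, put
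\[
\psi_{\La'}(z)=\prod_{(x,y)\in\Sigma}q^{2H'-H_--H_+}\,
\frac{(z-q_2^{H_-}w)(z-q_2^{H_++1}w)}{(z-q_2^{H'}w)(z-q_2^{H'+1}w)},\qquad w=\chi_{(x,y,0)}.
\]
Almost all factors equal $1$, and $\psi_{\La'}(0)\psi_{\La'}(\infty)=1$. Adding a box $b$ multiplies $\psi_{\La'}$ by $g_{ii}(z,\chi_b)$. The poles of the factors correspond to the boxes which can be added or removed within $X$, and are distinct by Lemma \ref{poles}.

So Lemma \ref{partner} applies with $J=\{i\}$. Take the coefficient of $z^0w^0$ in \eqref{EF} and transpose. For $\bar E=E^{\bar a}_{i,0}$ and $\bar K\ket{\La'}=\psi_{\La'}(\infty)\ket{\La'}$ we get
\[
[\bar E,\bar F]=\frac{\bar K-\bar K^{-1}}{q-q^{-1}}.
\]
Adding a box multiplies the eigenvalue of $\bar K$ by $q^2$. Hence the span of $X$ is a finite-dimensional $U_q\sln_2$-module. Since $v$ is homogeneous, $\bar K\bar v=q^N\bar v$, where
\[
N=\sum_\Sigma(H-H_-)-\sum_{\Sigma'}(H_+-H).
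\]
As $\bar F\bar v=0$ and $q$ is not a root of unity, we must have $N\leq0$.

\smallskip
{\it Step 3: the value of $N$.}
Put $\varepsilon(x,y)=\max\{H(x,y+1)-H(x+1,y),0\}$. Then
\begin{align*}
H-H_-&=H(x,y)-H(x+1,y)-\varepsilon(x,y)&&\text{on }\Sigma,\\
H_+-H&=H(x-1,y)-H(x,y)-\varepsilon(x-1,y-1)&&\text{on }\Sigma'.
\end{align*}
For $s>r$ the number $h_s^j$ does not depend on $j$, so the height differences telescope:
\begin{align*}
\sum_\Sigma\bigl(H(x,y)-H(x+1,y)\bigr)&=\sum_{s\geq r}(h_s^i-h_{s+1}^{i+1})=h_r^i,\\
\sum_{\Sigma'}\bigl(H(x-1,y)-H(x,y)\bigr)&=\sum_{s>r}(h_{s-1}^{i-1}-h_s^i)=h_r^{i-1}.
\end{align*}
If $(x,y)\in\Sigma$ and $\varepsilon(x,y)>0$, then $y<n$, and $(x+1,y+1)\in\Sigma'$ because $\nu'_{y+1}\leq\nu_y'$. Hence $\sum_\Sigma\varepsilon(x,y)\leq\sum_{\Sigma'}\varepsilon(x-1,y-1)$. We conclude that $N\geq h_r^i-h_r^{i-1}>0$, contradicting Step 2.
\end{proof}

\subsection{Weyl type modules}
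We can now identify the module.

\begin{thm}\label{main}
Let $k\in\hat I$, and let $\mu,\nu$ be partitions with $\mu_1,\nu_1<n$ and $\nu$ colorless. With $\la^{(k)}(\mu,\nu)$ given by \eqref{lambda}, the $U_q^{hor}\widehat{\gl}_n$-modules $\G^{(k)}_{\mu,\nu}(u)$ and $\mathcal L_{-\la^{(k)}(\mu,\nu)}$ are isomorphic.
\end{thm}
\begin{proof}
Write $V=\G^{(k)}_{\mu,\nu}(u)$ and $v_0=\ket{\La_0}$. The operators $F_{i,0}$ and $Z_{-r}$, $r>0$, lower the degree, so they kill $v_0$. By Proposition \ref{weight}, it remains to show that $V$ is irreducible.

Let $S\subset V$ be the common kernel of the $F_{i,0}$. Let $p(m)$ be the number of partitions of $m$, with $p(m)=0$ for $m\notin\Z$. A periodic $\La$ is determined by the partition $(h_1^0,h_2^0,\dots)$ and has degree $n\sum_rh_r^0$. The dimension of a space of vectors is the number of their distinct leading terms. So Proposition \ref{leading} with $a=f$ gives $\dim S_m\leq p(m/n)$ in each degree $m$.

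On the other hand, $\kappa=q_1^{-n/2}$ is not a root of unity. By \eqref{heis}, the space $\C[Z_1,Z_2,\dots]v_0$ is a Fock module contained in $S$, of dimension $p(m/n)$ in degree $m$. Hence it equals $S$. On it the $Z_{-r}$ act as non-zero multiples of $\partial/\partial Z_r$. So the only vectors of $V$ killed by all $F_{i,0}$ and $Z_{-r}$ are the multiples of $v_0$. Since these operators lower the degree, every non-zero submodule contains $v_0$.

Now identify $V$ with its graded dual by means of the basis $\ket\La$. The transposes of the $E_{i,0}$ are the $F^e_{i,0}$. The transposes of the $Z_r$ commute with them and again form a Heisenberg algebra. The same argument with $a=e$ shows that every non-zero subspace stable under the transposed action contains $v_0$. The annihilator of the graded submodule generated by $v_0$ is stable under this action and does not contain $v_0$. It is therefore zero, and $v_0$ generates $V$. Thus $V$ is irreducible.
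\end{proof}

\noindent{\it Remark.}\quad
The theorem covers all Weyl type weights of level $tn/2$. These are the $\la$ with $(\la,\delta)=tn/2$ for which there are positive real roots $\beta_1,\dots,\beta_{n-1}$ with Cartan matrix of type $A_{n-1}$ and $(\la+\rho,\beta_y)\in\Z_{>0}$. Modulo $\delta$ such roots form a simple system of $\sln_n$. After reversing their numbering if necessary, we can thus write $\beta_y=\epsilon_{i_{y+1}}-\epsilon_{i_y}$ with $i_1>\dots>i_n$ distinct modulo $n$. Put $k=i_n+n-1$ and $\nu_y'=i_y+y-k-1$. Then $\nu$ is colorless by \eqref{perm}, and \eqref{lambda} with $\mu_n'=0$ defines $\mu$.

\end{document}
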